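# Cauchy Completions and Singletons in Framed Bicategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dagnino and Pasquali compared the Cauchy-complete part of a relational doctrine with its completion under the rule of unique choice. They showed that the two are equivalent exactly when the first is reflective, and exactly when the second is coreflective, provided that the adjoints leave relations unchanged. They asked for an extension to framed bicategories. We prove the theorem for every framed bicategory and determine the role of the proviso. For the right adjoint it is redundant. For the left adjoint it can be replaced by the necessary condition that Cauchy-complete objects separate relations. It cannot simply be omitted: every proper reflective subcategory of a small category yields a counterexample, already among relational doctrines. We also characterise the existence of arbitrary left adjoints, and give necessary and sufficient conditions for an object to have a Cauchy completion. As a consequence, every extensional relational doctrine with sums and quotients on a co-wellpowered base has Cauchy completions.

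## 1. Introduction

The completion of a metric space has two descriptions. It is the universal complete space receiving a map from the given one, and it is the space of left adjoint bimodules from a point into the given one. The second description, due to Lawvere [15], makes sense for all enriched categories. If bimodules are read as relations, left adjoints become functional and total relations, and Cauchy-completeness becomes the rule of unique choice.

Dagnino and Pasquali [3] develop this reading for relational doctrines. From a doctrine $R$ they obtain two doctrines satisfying the strong rule of unique choice. The first, $R_!$, keeps only the strongly Cauchy-complete objects. The second, $\mathsf{Map}^R$, takes all functional and total relations as arrows. These come with 1-arrows
$$R_!\xrightarrow{\ \iota\ }R\xrightarrow{\ \mathbf\Gamma\ }\mathsf{Map}^R .$$
The main theorem of [3, Section 4] says that $\mathbf\Gamma\circ\iota$ is an equivalence if and only if $\iota$ has a change-of-base left adjoint, if and only if $\mathbf\Gamma$ has a change-of-base right adjoint. Here a change-of-base is a 1-arrow that is invertible on each poset of relations. When these conditions hold, $R$ is said to have singletons.

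This leaves three questions. First, relations in a doctrine form posets, so the theorem does not cover ordinary or additive categories. Its extension to framed bicategories is posed as a problem in [3, Section 2]. Second, one would like to drop the change-of-base hypotheses, so that reflectivity alone gives singletons, as the informal summary of the theorem in [3] suggests. Third, one would like to deduce that singletons exist from the structure of $R$. In the examples of [3] they are obtained from a reflector constructed separately.

We answer all three. Our main result, Theorem 4.6, holds for an arbitrary framed bicategory and contains the theorem of [3] as a special case. It is also stronger for relational doctrines. Any right adjoint of $\mathbf\Gamma$ provides singletons. Any left adjoint of $\iota$ provides singletons if and only if the complete objects separate relations. Theorem 4.2 says exactly when $\iota$ has a left adjoint, with no separation hypothesis.

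These statements are sharp. By Theorem 4.8, every proper reflective subcategory of a small category consists of the complete objects of a doctrine in which $\iota$ has a left adjoint and singletons do not exist. By Proposition 4.11, the adjunctions of the proof-relevant theorem must be understood up to isomorphism, even for ordinary categories. The third question is answered by an adjoint functor theorem for singletons (Theorem 5.2). Its size condition disappears for extensional doctrines on the usual base categories (Theorem 5.4).

Cauchy-complete objects of double categories were studied by Paré [16]. Hoshino and Nasu [8, Section 4.2] freely add unique choice to unit-pure double categories of relations. Koudenburg [14] and Arkor and McDermott [1] prove that presheaf objects are free cocompletions, which is the analogue of passing from singletons to reflectors. Our results concern chiefly the converse passage and the existence of the classifying objects. For enriched categories, Doña Mateo [5] describes the Cauchy completion as the largest fully faithful Cauchy dense extension. Our existence proof builds such an extension abstractly, in the manner of Freyd's adjoint functor theorem and of Deleanu's construction of Adams completions [4]. We do not treat the applications to monoidal topology given in [3].

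Section 2 fixes notation and examples. Section 3 adds the rule of unique choice to a framed bicategory. Section 4 proves the main theorem and its sharpness, and Section 5 applies it to the existence of completions.

## 2. Preliminaries on framed bicategories

We use framed bicategories [17] in their equivalent presentation as proarrow equipments ([19], [17, Appendix C]). Categories may be large, and we assume the axiom of choice. The constraints of bicategories and pseudofunctors are suppressed, as coherence allows.

The composite of a 1-cell $\alpha$ followed by $\beta$ is written $\alpha\beta$, and the identity on $X$ is $\mathsf d_X$. Whiskering is also written by juxtaposition, and $\circ$ denotes vertical composition of 2-cells.

A 1-cell $\phi$ from $X$ to $Y$ is a *left adjoint* if there are a 1-cell $\phi^*$ and 2-cells
$$u_\phi:\mathsf d_X\Rightarrow\phi\phi^*,\qquad c_\phi:\phi^*\phi\Rightarrow\mathsf d_Y$$
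satisfying the triangle identities. It is *injective* if $u_\phi$ is invertible, *surjective* if $c_\phi$ is invertible, and *bijective* if both are. The bijective left adjoints are exactly the equivalences.

**Definition 2.1.** A *framed bicategory* $R$ consists of:

- a base category $\mathcal C$;
- a bicategory with the same objects and with hom-categories $R(X,Y)$, whose 1-cells are called *relations* and whose 2-cells are called *cells*;
- a normal identity-on-objects pseudofunctor sending each arrow $f:X\to Y$ to a left adjoint $\Gamma_f\in R(X,Y)$, its *graph*.

A relation is *tracked* if it is isomorphic to a graph. Cells between graphs make the base into a 2-category, and we apply to arrows the terminology for their graphs.

The rule of unique choice in [3] concerns only those left adjoints whose right adjoint is their converse. In general these are fewer than all left adjoints (see [7]). The next definition covers both choices.

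**Definition 2.2.** A *class of maps* in $R$ is a class of left adjoints such that:

- **(M1)** it contains all graphs and is closed under composition and isomorphism;
- **(M2)** if $\phi$ is a surjective map, $\psi$ is a left adjoint and $\phi\psi$ is a map, then $\psi$ is a map.

By (M2), the inverse $\phi^*$ of a bijective map is a map. From now on every framed bicategory carries a class of maps. This is no restriction, since one can take all left adjoints, as we do unless stated otherwise.

**Example 2.3.**

1. A *relational doctrine* [2, 3] amounts to a framed bicategory whose hom-categories are small posets, together with a monotone involution $(-)^\perp:R(X,Y)\to R(Y,X)$. The involution reverses composition and satisfies $\Gamma_f^*=\Gamma_f^\perp$. Reindexing along $f,g$ is $\alpha\mapsto\Gamma_f\alpha\Gamma_g^\perp$.

   As maps we always take the functional and total relations, namely those with $\phi^\perp\phi\le\mathsf d$ and $\mathsf d\le\phi\phi^\perp$. To check (M2), suppose that $\phi^\perp\phi=\mathsf d$ and that $\chi=\phi\psi$ is a map. Then $\psi^\perp\psi=\chi^\perp\chi\le\mathsf d$ and $\psi\psi^\perp=\phi^\perp\chi\chi^\perp\phi\ge\mathsf d$.

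2. A functor $F:\mathcal C\to\mathcal E$ into a well-powered regular category gives a relational doctrine $\mathsf{Rel}_F(X,Y)=\mathrm{Sub}(FX\times FY)$. Its maps are the graphs of arrows $FX\to FY$ of $\mathcal E$, and these are all its left adjoints [10, A3.2].

3. Let $\mathcal V$ be a complete and cocomplete symmetric monoidal closed category. Small $\mathcal V$-categories, functors and bimodules form a framed bicategory $\mathcal V\text{-}\mathsf{Prof}$. A relation from $X$ to $Y$ is a functor $X\to[Y^{\mathrm{op}},\mathcal V]$. It is a left adjoint exactly when its values are small-projective presheaves [13, Section 6]. It is then injective exactly when it is fully faithful.

4. Unital rings, homomorphisms and bimodules form a framed bicategory $\mathsf{Ring}$. An $X$-$Y$-bimodule is a left adjoint exactly when it is finitely generated and projective over $Y$.

A *1-arrow* $F:R\to S$ is a pseudofunctor between the bicategories of relations that preserves maps and tracked relations. Choosing tracking arrows gives a pseudofunctor between the base 2-categories, so this is the usual weak notion of morphism of equipments (compare [6, 18]). We call $F$ a *change-of-base* if it is an equivalence on each hom-category.

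A *2-arrow* $\theta:F\Rightarrow G$ consists of tracked relations $\theta_X\in S(FX,GX)$ and cells
$$\theta_\alpha:F(\alpha)\,\theta_Y\Rightarrow\theta_X\,G(\alpha)\qquad(\alpha\in R(X,Y)).$$
These cells are natural in $\alpha$ and satisfy $\theta_{\mathsf d}=1$ and $\theta_{\alpha\beta}=\theta_\alpha G(\beta)\circ F(\alpha)\theta_\beta$. We write $\theta;\theta'$ for composition of 2-arrows, and $\theta\cong\theta'$ if there is an invertible modification between them.

An *adjunction* $F\dashv G$ consists of 2-arrows $\eta:\mathrm{Id}\Rightarrow G\circ F$ and $\epsilon:F\circ G\Rightarrow\mathrm{Id}$ such that
$$F\eta;\epsilon F\cong\mathrm{id}_F,\qquad \eta G;G\epsilon\cong\mathrm{id}_G .$$
We call $F$ an *equivalence* if there are $G$ and 2-arrows of these two types that are invertible up to $\cong$.

In the 2-category $\mathbf{RD}$ of [3], a 1-arrow is a functor between the bases together with monotone functions preserving identities, composition, converse and graphs. A 2-arrow is a natural transformation whose graphs form a 2-arrow in the sense above. Hence adjunctions and equivalences in $\mathbf{RD}$ are instances of ours.

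In a relational doctrine, comparable maps are equal. The following standard lemma, a relative of doctrinal adjunction [11], replaces that fact.

**Lemma 2.4.** *Let $\theta:F\Rightarrow G$ be a transformation as above between arbitrary pseudofunctors. Then $\theta_\phi$ is invertible for every left adjoint $\phi\in R(X,Y)$.*

*Proof.* Put $p=F(\phi)$, $q=G(\phi)$, $a=\theta_X$ and $b=\theta_Y$. Let $s=\theta_\phi:pb\Rightarrow aq$ and $t=\theta_{\phi^*}:p^*a\Rightarrow bq^*$. Naturality at $u_\phi$ and $c_\phi$ gives
$$sq^*\circ pt\circ u_pa=au_q,\qquad bc_q\circ tq\circ p^*s=c_pb .$$
Set $s'=pbc_q\circ ptq\circ u_paq$. By interchange and the triangle identities,
$$s\circ s'=aqc_q\circ(sq^*\circ pt\circ u_pa)q=aqc_q\circ au_qq=1,$$
$$s'\circ s=p(bc_q\circ tq\circ p^*s)\circ u_ppb=pc_pb\circ u_ppb=1.\qquad\square$$

## 3. The rule of unique choice

**Definition 3.1.** An object $Y$ is *Cauchy-complete* if every map into $Y$ is tracked. A framed bicategory satisfies the *rule of unique choice* if all its objects are Cauchy-complete.

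In a relational doctrine, $Y$ is *extensional* if arrows into $Y$ with the same graph are equal. It is *strongly Cauchy-complete* if it is extensional and Cauchy-complete [3]. The doctrine is extensional if all its objects are.

**Example 3.2.**

1. In $\mathcal V\text{-}\mathsf{Prof}$ we obtain Lawvere's notion. For $\mathcal V=\mathbf{Set}$ it says that idempotents split.

2. Let $\mathcal V=\mathbf{Sup}$ be the category of sup-lattices, where Cauchy completions are known to be large [12, Section 5.5]. Products and coproducts coincide in $\mathbf{Sup}$, so every power $Y(-,y)^J$ is small-projective. If $Y$ is Cauchy-complete, each $Y(y,y)^J$ is therefore isomorphic to a hom-lattice of $Y$. Smallness of $Y$ forces $Y(y,y)=0$, so every bimodule into $Y$ is zero. The terminal $\mathbf{Sup}$-category is Cauchy-complete.

3. In $\mathsf{Ring}$, the zero bimodule into $Y$ is a map, and it is tracked only if $Y=0$. So the zero ring is the only Cauchy-complete object.

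4. Let $U:\mathbf{Pos}\to\mathbf{Set}$ be the forgetful functor. A poset is Cauchy-complete in $\mathsf{Rel}_U$ when every function into it is monotone, that is, when it has at most one element.

To add unique choice to $R$, freely adjoin to $\mathcal C$ an arrow $[\phi]$ for each map $\phi$. The arrows of the resulting category are the composable words $f_0[\phi_1]f_1\cdots[\phi_n]f_n$, with each $f_i$ in $\mathcal C$. Give such a word the graph
$$\Gamma_{f_0}\phi_1\Gamma_{f_1}\cdots\phi_n\Gamma_{f_n}.$$
The constraint of $\Gamma$ at the junction of two words makes this assignment a pseudofunctor. We obtain a framed bicategory $\mathsf{Map}^R$ with the same relations and maps as $R$, in which every map is tracked. The identity on relations is a change-of-base $\mathbf\Gamma:R\to\mathsf{Map}^R$.

**Proposition 3.3.** *Let $S$ satisfy the rule of unique choice. Composition with $\mathbf\Gamma$ is a bijection from 1-arrows $\mathsf{Map}^R\to S$ to 1-arrows $R\to S$, and likewise for 2-arrows and modifications.*

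*Proof.* In $S$ the maps are exactly the tracked relations. So a 1-arrow of either kind is just a pseudofunctor preserving maps. The definitions of 2-arrow and modification do not involve the base of the domain. $\square$

For a relational doctrine, the doctrine $\mathsf{Map}^R$ of [3] has the maps themselves as arrows. It has the same relations, maps and tracked relations as ours, and we use it when working in $\mathbf{RD}$.

## 4. Reflectors and singletons

Fix a framed bicategory $R$ and a class $\mathcal Y$ of Cauchy-complete objects. Let $\iota:R_{\mathcal Y}\to R$ be the inclusion of the full restriction of $R$ to $\mathcal Y$. The main cases are the class of all Cauchy-complete objects and, in a relational doctrine, the class of strongly Cauchy-complete ones. We begin with arbitrary left adjoints of $\iota$.

**Definition 4.1.** A cell $\kappa$ in $R(A,B)$ is *$\mathcal Y$-invertible* if $\alpha\kappa\beta$ is invertible for all $Y,Z\in\mathcal Y$, $\alpha\in R(Y,A)$ and $\beta\in R(B,Z)$. A map $\phi$ is *$\mathcal Y$-bijective* if $u_\phi$ and $c_\phi$ are $\mathcal Y$-invertible. The class $\mathcal Y$ is *separating* if every $\mathcal Y$-invertible cell is invertible.

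For ordinary categories or metric spaces, the one-point object is separating on its own, because the cells $\Gamma_a\kappa\Gamma_b^*$ are the components of $\kappa$.

**Theorem 4.2.** *The inclusion $\iota$ has a left adjoint if and only if every object has a $\mathcal Y$-bijective map into an object of $\mathcal Y$. The components of the unit of any left adjoint are such maps.*

*Proof.* Let $L\dashv\iota$ have unit $\eta$ and counit $\epsilon$. For $Y\in\mathcal Y$ and any $A$, the triangle identities give
$$\eta_Y\epsilon_Y\cong\mathsf d_Y,\qquad L(\eta_A)\epsilon_{LA}\cong\mathsf d_{LA}.$$
Lemma 2.4, applied to $\epsilon$ at the map $\eta_Y$, gives $\epsilon_Y\eta_Y\cong L(\eta_Y)\epsilon_{LY}\cong\mathsf d_{LY}$. So each $\epsilon_Y$ is an equivalence, and hence so is each $L(\eta_A)$. It follows that $L$ inverts $u_{\eta_A}$ and $c_{\eta_A}$.

It remains to show that every cell inverted by $L$ is $\mathcal Y$-invertible. For $Y,Z\in\mathcal Y$ and $\gamma\in R(Y,Z)$, consider
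$$\gamma\,\eta_Z\epsilon_Z\xrightarrow{\ \eta_\gamma\epsilon_Z\ }\eta_YL(\gamma)\epsilon_Z\xrightarrow{\ \eta_Y\epsilon_\gamma\ }\eta_Y\epsilon_Y\,\gamma .$$
Both cells are natural in $\gamma$, and their composite is invertible because $\eta\iota;\iota\epsilon\cong\mathrm{id}$. So the identity functor of $R(Y,Z)$ is a retract of $\eta_YL(-)\epsilon_Z$. Hence $L$ reflects invertibility of cells in $R(Y,Z)$. If $L$ inverts a cell $\kappa$, it inverts each $\alpha\kappa\beta$ of Definition 4.1, which is therefore invertible.

Conversely, choose $\mathcal Y$-bijective maps $e_A\in R(A,LA)$ with $LA\in\mathcal Y$, taking $e_Y=\mathsf d_Y$ for $Y\in\mathcal Y$. Write $u_A$ and $c_A$ for their units and counits. For $\alpha\in R(A,B)$ put
$$L(\alpha)=e_A^*\alpha e_B,$$
and define $L$ on cells in the same way. For $\beta\in R(B,C)$ we have comparison cells
$$c_A:L(\mathsf d_A)\Rightarrow\mathsf d_{LA},\qquad e_A^*\alpha\,u_B\,\beta e_C:L(\alpha\beta)\Rightarrow L(\alpha)L(\beta).$$
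They are invertible because $c_A$ and $u_B$ are $\mathcal Y$-invertible. They satisfy the associativity axiom by interchange and the unit axioms by the triangle identities. Thus $L$ is a pseudofunctor.

Put $\eta_A=e_A$, which is tracked since $LA$ is Cauchy-complete, and
$$\eta_\alpha=u_A\alpha e_B:\alpha e_B\Rightarrow e_AL(\alpha).$$
The identity axiom for $\eta$ is a triangle identity. Both sides of the composition axiom equal $u_A\alpha u_B\beta e_C$. By Lemma 2.4,
$$\phi\,e_B\cong e_AL(\phi)\quad\text{for every map }\phi\in R(A,B).\tag{1}$$
Here $e_A$ is surjective, and $L(\phi)$ is a left adjoint because $L$ is a pseudofunctor. By (M2), $L(\phi)$ is a map, and it is tracked since $LB\in\mathcal Y$. So $L$ is a 1-arrow and $\eta$ is a 2-arrow.

We have $L\circ\iota=\mathrm{Id}$ and $\eta\iota=\mathrm{id}$, so we take the identity as counit. It remains to prove $L\eta\cong\mathrm{id}_L$. The component of $L\eta$ at $A$ is $e_A^*e_A$, and its cell at $\alpha$ is
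$$L(\alpha)e_B^*e_B\xrightarrow{\ (e_A^*\alpha u_Be_B)^{-1}\ }L(\alpha)\xrightarrow{\ e_A^*u_A\alpha e_B\ }e_A^*e_AL(\alpha).$$
By the triangle identities, the first cell is $L(\alpha)c_B$ and the second is $(c_AL(\alpha))^{-1}$. So the cells $c_A$ form the required invertible modification. $\square$

The maps $e_A$ are reflections in the base 2-category. Indeed, for $Y\in\mathcal Y$, precomposition with $e_A$ is fully faithful on $R(LA,Y)$ because $c_A$ is invertible. By (1), every map from $A$ to $Y$ is the image of a map, up to isomorphism.

We turn to right adjoints of $\mathbf\Gamma$. A map $\phi$ *factors through* a map $\psi$ if $\phi\cong\Gamma_f\psi$ for some arrow $f$.

**Definition 4.3.** A map $\pi\in R(S,A)$ is *weakly generic* if every map into $A$ factors through it. It is *generic* if moreover $\Gamma_f\pi\cong\Gamma_g\pi$ implies $\Gamma_f\cong\Gamma_g$. We call $S$ a *singleton object* for $A$ if there is a bijective weakly generic map in $R(S,A)$. We say that $R$ *has singletons* if every object has a singleton object.

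For a singleton object, $f\mapsto\Gamma_f\pi$ is an equivalence from the category of arrows $X\to S$ to the category of maps from $X$ to $A$. In a relational doctrine, the singleton objects of [3] are the extensional ones.

**Lemma 4.4.** *An object $S$ is a singleton object for $A$ if and only if it is Cauchy-complete and there is a bijective map from $A$ to $S$.*

*Proof.* Bijective maps are closed under inverses. If $\pi\in R(S,A)$ is one, then $\psi\mapsto\psi\pi$ is an equivalence from maps into $S$ to maps into $A$. So $\pi$ is weakly generic exactly when every map into $S$ is tracked. $\square$

**Proposition 4.5.** *If $\mathsf S$ is any right adjoint of $\mathbf\Gamma$, then $\mathsf SA$ is a singleton object for $A$, for every $A$.*

*Proof.* Let $\sigma$ be the unit and $\pi$ the counit. Each $\pi_A$ is a map, and
$$\sigma_A\pi_A\cong\mathsf d_A,\qquad\sigma_{\mathsf SA}\mathsf S(\pi_A)\cong\mathsf d_{\mathsf SA}.$$
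For a map $\phi\in R(X,A)$, Lemma 2.4 gives $\phi\sigma_A\cong\sigma_X\mathsf S(\phi)$. The right-hand side is tracked in $R$, because $\phi$ is tracked in $\mathsf{Map}^R$. Since $\phi\cong\phi\sigma_A\pi_A$, the map $\pi_A$ is weakly generic. Taking $\phi=\pi_A$ gives $\pi_A\sigma_A\cong\mathsf d_{\mathsf SA}$, so $\pi_A$ is bijective. $\square$

**Theorem 4.6.** *For every framed bicategory $R$ and every class $\mathcal Y$ of Cauchy-complete objects, the following are equivalent:*

1. *$\mathbf\Gamma\circ\iota:R_{\mathcal Y}\to\mathsf{Map}^R$ is an equivalence;*
2. *every object has a singleton object in $\mathcal Y$;*
3. *$\mathbf\Gamma$ has a right adjoint with values in $\mathcal Y$;*
4. *$\mathbf\Gamma$ has a change-of-base right adjoint with values in $\mathcal Y$;*
5. *$\iota$ has a left adjoint and $\mathcal Y$ is separating;*
6. *$\iota$ has a change-of-base left adjoint.*

*If $\mathcal Y$ consists of all Cauchy-complete objects, the references to $\mathcal Y$ in 2, 3 and 4 can be omitted.*

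*Proof.* By Lemma 4.4, condition 2 says that every object has a bijective map into an object of $\mathcal Y$. We first derive this from each of the other conditions.

Under 1, the equivalence provides such maps. Condition 4 implies 3, which implies 2 by Proposition 4.5. Under 5, the components of the unit are $\mathcal Y$-bijective by Theorem 4.2, and hence bijective. Under 6, the left adjoint inverts $u_{\eta_A}$ and $c_{\eta_A}$, as shown in the proof of Theorem 4.2. Being a change-of-base, it reflects invertibility, so $\eta_A$ is bijective.

Now assume 2, and carry out the construction of Theorem 4.2 with bijective maps $e_A$. Each functor $e_A^*(-)e_B$ is an equivalence, which proves 6. If $\kappa$ is $\mathcal Y$-invertible, then $e_A^*\kappa e_B$ is invertible and hence so is $\kappa$. This proves 5.

Since $L$ sends maps to tracked relations, it is also a 1-arrow $\mathsf S':\mathsf{Map}^R\to R_{\mathcal Y}$. Put $\mathsf S=\iota\circ\mathsf S'$. All cells $\eta_\alpha$ are now invertible and all components $e_A$ are equivalences. So $\eta$ has a pseudonatural inverse $\pi$ with components $e_A^*$. These are maps, so $\pi$ is a 2-arrow $\mathbf\Gamma\circ\mathsf S\Rightarrow\mathrm{Id}$, invertible up to $\cong$. Together with $\mathsf S'\circ\mathbf\Gamma\circ\iota=\mathrm{Id}$, this proves 1.

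For 4, regard $\eta$ as a 2-arrow $\mathrm{Id}\Rightarrow\mathsf S\circ\mathbf\Gamma$. One triangle identity is $\eta;\pi\cong\mathrm{id}$. For the other, we have $\eta\mathsf S=\mathrm{id}\cong\mathsf S\eta$, and so
$$\eta\mathsf S;\mathsf S\pi\cong\mathsf S(\eta;\pi)\cong\mathrm{id}.$$
The last assertion follows from Lemma 4.4 and Proposition 4.5. $\square$

**Corollary 4.7.** *Let $R$ be a relational doctrine and $\mathcal Y$ its class of strongly Cauchy-complete objects. Then Theorems 4.2 and 4.6 hold with adjunctions and equivalences taken in $\mathbf{RD}$. The reference to $\mathcal Y$ in conditions 3 and 4 can be omitted.*

*Proof.* Adjunctions and equivalences in $\mathbf{RD}$ are instances of ours. If $\mathsf S$ is right adjoint to $\mathbf\Gamma$ in $\mathbf{RD}$, then $f\mapsto\Gamma_f\pi_A$ is injective on arrows into $\mathsf SA$. So $\mathsf SA$ is extensional, and it lies in $\mathcal Y$ by Proposition 4.5 and Lemma 4.4.

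It remains to see that the data constructed above lie in $\mathbf{RD}$. The 1-arrows $L$ and $\mathsf S'$ preserve converse because $e_A^*=e_A^\perp$. Every map into an object of $\mathcal Y$ has exactly one tracking arrow, so they determine functors between the bases that are compatible with graphs. Each naturality or triangle equation compares arrows of $\mathsf{Map}^R$, or arrows with codomain in $\mathcal Y$. It holds for the graphs and therefore for the arrows. $\square$

The equivalence of 1, 4 and 6 in this corollary is the theorem of [3]. Condition 3 shows that its hypothesis on the right adjoint is redundant. We now show that no property of the base category or of a proper reflection can make the hypothesis on the left adjoint redundant.

**Theorem 4.8.** *Let $\mathcal D$ be a full, replete, reflective subcategory of a small category $\mathcal C$. There is a relational doctrine on $\mathcal C$ such that:*

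1. *the Cauchy-complete objects are exactly those of $\mathcal D$, and they are strongly Cauchy-complete;*
2. *$\iota$ has a left adjoint in $\mathbf{RD}$;*
3. *no object outside $\mathcal D$ has a singleton object.*

*Proof.* Let $\ell$ be the reflector. Let $VA$ be the rational vector space whose basis consists of the arrows with codomain $A$ that do not factor through an object of $\mathcal D$. For $f:A\to B$, let $Vf$ send a basis element $g$ to $f\circ g$ if this is a basis element, and to $0$ otherwise. This defines a functor $V$.

We have $VA=0$ exactly when $\mathrm{id}_A$ factors through $\mathcal D$. Since $\mathcal D$ is closed under retracts, this means $A\in\mathcal D$.

Consider the doctrine $\mathsf{Rel}_F$ for the functor
$$F:\mathcal C\to[\mathcal D^{\mathrm{op}},\mathbf{Set}]\times\mathbf{Vect}_{\mathbb Q},\qquad FA=(\mathcal D(-,\ell A),\,VA).$$
Relations are pairs, and all operations are computed componentwise. By the Yoneda lemma, a map from $X$ to $Y$ consists of an arrow $\ell X\to\ell Y$ and a linear function $VX\to VY$.

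If $Y\in\mathcal D$, then $VY=0$ and $\ell:\mathcal C(X,Y)\to\mathcal D(\ell X,\ell Y)$ is bijective. So $Y$ is strongly Cauchy-complete. If $Y\notin\mathcal D$, the map $(\mathrm{id}_{\ell Y},\,2\,\mathrm{id}_{VY})$ is not tracked, because every $Vf$ sends basis elements to basis elements or to zero. This proves 1.

The graph of the reflection $A\to\ell A$ has bijective first component. The second component of a relation between objects of $\mathcal D$ is trivial. So the reflection is $\mathcal D$-bijective, and 2 follows from Theorem 4.2 and Corollary 4.7.

Finally, a bijective map from $A$ into $\mathcal D$ gives $VA\cong0$. With Lemma 4.4, this proves 3. $\square$

**Example 4.9.**

1. The same failure occurs in $\mathsf{Ring}$ and in $\mathbf{Sup}\text{-}\mathsf{Prof}$. Let $\mathcal Y$ be the class of all Cauchy-complete objects. By Example 3.2, it contains the terminal object and every cell is $\mathcal Y$-invertible. So $\iota$ has a left adjoint. But $\mathcal Y$ is not separating, so singletons do not exist.

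2. In $\mathsf{Rel}_U$ of Example 3.2(4), the complete objects are reflective in $\mathbf{Pos}$. They are separating, as they include the one-point poset. Yet a two-element poset has no singleton object. So the left adjoint in condition 5 cannot be weakened to a reflector of the base.

**Remark 4.10.** A reflector of the base does suffice when $\mathcal Y$ contains power objects. Suppose that for each $Z$ there are $P\in\mathcal Y$ and $\varepsilon\in R(P,Z)$ such that, for all $X$, the assignment $f\mapsto\Gamma_f\varepsilon$ is a bijection from isomorphism classes of arrows $X\to P$ to those of $R(X,Z)$. Let $e:A\to B$ be a reflection into $\mathcal Y$. Precomposition with $\Gamma_e$ is then bijective from isomorphism classes of $R(B,Z)$ to those of $R(A,Z)$, for every $Z$. By the Yoneda lemma, $\Gamma_e$ is an equivalence.

Ordinary categories have singletons, given by splitting idempotents. Hence the next result shows that the strictness of Corollary 4.7 does not extend to framed bicategories, for any choice of $\mathcal Y$.

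**Proposition 4.11.** *No full reflective subcategory of the ordinary category $\mathbf{Cat}$ consists of Cauchy-complete categories and has units that are bijective in $\mathbf{Set}\text{-}\mathsf{Prof}$.*

*Proof.* Suppose that $\mathcal D$ is one, with reflector $\ell$. We may take it replete. All units are fully faithful. Let $\mathbb I$ be the free-standing isomorphism. There is a bijective map between $\ell\mathbb I$ and the terminal category. Both are Cauchy-complete, so they are equivalent, and $\ell\mathbb I$ is nonempty and indiscrete.

If $\ell\mathbb I$ has one object, every functor from $\mathbb I$ into a member of $\mathcal D$ is constant. Then every isomorphism in a member of $\mathcal D$ is an identity. This is impossible, since the group $\mathbb Z/2$ embeds in its reflection.

If $\ell\mathbb I$ has at least two objects, every full subcategory of a member $Y$ of $\mathcal D$ is an equaliser of two functors $Y\to\ell\mathbb I$. It therefore lies in $\mathcal D$. The monoid $M=\{1,e\}$ with $e^2=e$ is a full subcategory of $\ell M$, so $M\in\mathcal D$. But $e$ does not split in $M$. $\square$

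## 5. An application: existence of Cauchy completions

By Theorem 4.6, the existence of a Cauchy completion can be decided one object at a time. Consider the following conditions on an object $A$.

- **(I)** Every map into $A$ factors through an injective map.
- **(J)** Every small family of maps into $A$ factors through a single map.
- **(S)** There is a small family of maps into $A$ such that every map into $A$ factors through one of them.

We will see that (I) follows from the existence of quotients and (J) from the existence of sums. Condition (S) is a solution set condition.

**Lemma 5.1.**

1. *An injective map through which $\mathsf d_A$ factors is bijective.*
2. *Assume (I). If there is a weakly generic map into $A$, then $A$ has a singleton object. Moreover, every generic map into $A$ is bijective.*

*Proof.* For 1, we have $\Gamma_s\mu\cong\mathsf d_A$ and $\mu\mu^*\cong\mathsf d$. So $\mu$ has an inverse on each side and is an equivalence.

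For 2, let $\pi$ be weakly generic and write $\pi\cong\Gamma_q\mu$ with $\mu$ injective. Then $\mu$ is weakly generic, and it is bijective by 1. So its domain is a singleton object. Now write $\mu\cong\Gamma_r\pi$. From $\Gamma_r\Gamma_q\mu\cong\mu$ we get $\Gamma_r\Gamma_q\cong\mathsf d$. If $\pi$ is generic, then $\Gamma_q\Gamma_r\pi\cong\pi$ gives $\Gamma_q\Gamma_r\cong\mathsf d$. Hence $\Gamma_q$ is bijective, and so is $\pi$. $\square$

**Theorem 5.2.** *An object of a framed bicategory has a singleton object if and only if it satisfies (I), (J) and (S).*

*Proof.* A bijective weakly generic map witnesses all three conditions. Conversely, applying (J) to the family in (S) gives a weakly generic map, and Lemma 5.1 applies. $\square$

The solution set condition can often be simplified or removed.

**Definition 5.3.** A small set $\mathcal G$ of objects is *generating* if the following holds for every bijective arrow $w:Q\to Q'$. If every arrow $G\to Q'$ with $G\in\mathcal G$ factors through $w$ up to isomorphism, then $\Gamma_s\Gamma_w\cong\mathsf d_{Q'}$ for some arrow $s$.

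**Theorem 5.4.**

1. *Suppose that the base is locally small and $\mathcal G$ is generating. Then (S) can be replaced in Theorem 5.2 by the requirement that, for each $G\in\mathcal G$, the maps from $G$ to $A$ form a small set up to isomorphism.*
2. *Suppose that $R$ is an extensional relational doctrine whose base is co-wellpowered or has a strong generating set. Then (S) can be omitted from Theorem 5.2.*

*Proof.* 1. The requirement is necessary, because the maps from $G$ to $A$ are classified by arrows from $G$ to a singleton object.

Conversely, use (J) and (I) to choose an injective map $\mu\in R(Q,A)$ through which $\mathsf d_A$ and all maps from members of $\mathcal G$ factor. It is bijective by Lemma 5.1. We show that it is weakly generic.

Given a map $\phi$ into $A$, choose an injective map $\mu'\in R(Q',A)$ with
$$\mu\cong\Gamma_w\mu',\qquad\phi\cong\Gamma_k\mu'.$$
Then $\mu'$ is bijective by Lemma 5.1, and hence so is $w$. For $g:G\to Q'$ with $G\in\mathcal G$, there is $h$ with $\Gamma_g\mu'\cong\Gamma_h\mu$, and so $\Gamma_g\cong\Gamma_h\Gamma_w$. Since $\mathcal G$ is generating, $\Gamma_s\Gamma_w\cong\mathsf d$ for some $s$. Therefore $\phi\cong\Gamma_k\Gamma_s\mu$.

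2. In an extensional doctrine, the base is locally small, isomorphic arrows are equal, and bijective arrows are monic and epic. So a strong generating set of the base is generating, and part 1 applies because the fibres are small.

Suppose instead that the base is co-wellpowered. By (J) and (I), any map into $A$ factors through an injective map $\mu$ with $\Gamma_s\mu=\mathsf d_A$ for some arrow $s$. By Lemma 5.1, $s$ is bijective and $\mu=\Gamma_s^\perp$. Thus $s$ is an epimorphism out of $A$. Choosing one such $s$ in each isomorphism class gives a small family as in (S). $\square$

For relational doctrines, the remaining conditions follow from familiar structure. We say that $R$ *has quotients* if every reflexive, symmetric and transitive relation equals $\Gamma_q\Gamma_q^\perp$ for some surjective arrow $q$. The effective descent quotients of [2] have this property. We say that $R$ *has sums* if the base has small coproducts and restriction along the coprojections gives order isomorphisms
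$$R\Big(\coprod_iX_i,\,Y\Big)\cong\prod_iR(X_i,Y).$$

**Corollary 5.5.** *Let $R$ be a relational doctrine with quotients.*

1. *Every right adjoint of the graph functor from $\mathcal C$ to the category of maps is fully faithful.*
2. *Suppose also that $R$ is extensional, has sums, and has a base that is co-wellpowered or has a strong generating set. Then $R$ has singletons, and all conditions of Theorem 4.6 hold in $\mathbf{RD}$.*

*Proof.* We first prove (I). For a map $\phi$, choose a surjective arrow $q$ with $\Gamma_q\Gamma_q^\perp=\phi\phi^\perp$, and put $\mu=\Gamma_q^\perp\phi$. Then
$$\Gamma_q\mu=\phi\phi^\perp\phi=\phi,\qquad\mu\mu^\perp=(\Gamma_q^\perp\Gamma_q)^2=\mathsf d,\qquad\mu^\perp\mu=(\phi^\perp\phi)^2\le\mathsf d .$$
So $\phi$ factors through the injective map $\mu$. The counit of a right adjoint as in 1 consists of generic maps. It is invertible by Lemma 5.1, which proves 1.

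For 2, it suffices to prove (J). There is exactly one relation from the initial object to any object, and exactly one in the other direction. Let $0$ denote any composite through the initial object. It is absorbing for composition. Moreover $0=\Gamma_!^\perp\Gamma_!\le\mathsf d$, where $!$ is the arrow from the initial object. Hence $0$ is the least element of each fibre.

Let $\phi_i\in R(X_i,A)$ be a small family of maps. Write $k_i$ and $l_i$ for the graphs of the coprojections into $\coprod_iX_i$ and $\coprod_iA$. Define $p_j$ by $k_jp_j=\mathsf d$ and $k_ip_j=0$ for $i\ne j$. Then $k_ip_jk_j\le k_i$ for all $i$, so $p_jk_j\le\mathsf d$. Thus $p_j$ is right adjoint to $k_j$, and $p_j=k_j^\perp$. The same argument applies to the $l_j$.

Define $\Phi$ by $k_i\Phi=\phi_il_i$. For all $i,j$ we have
$$k_i\Phi l_j^\perp=\phi_il_il_j^\perp=k_ik_j^\perp\phi_j .$$
So $\Phi l_j^\perp=k_j^\perp\phi_j$, and taking converses gives $l_j\Phi^\perp=\phi_j^\perp k_j$. It follows that
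$$k_i\Phi\Phi^\perp=\phi_i\phi_i^\perp k_i\ge k_i,\qquad l_i\Phi^\perp\Phi=\phi_i^\perp\phi_il_i\le l_i .$$
Hence $\Phi$ is a map. If $\nabla:\coprod_iA\to A$ is the codiagonal, then $\phi_i=k_i\Phi\Gamma_\nabla$ for every $i$. This proves (J). $\square$

**Example 5.6.**

1. Separated metric spaces, with infinite distances allowed, form an extensional doctrine whose relations are bimodules. Sums are disjoint unions. An equivalence relation is a pseudometric bounded by the given metric, and its quotient identifies points at distance zero. The finite spaces form a strong generating set. Corollary 5.5 therefore produces the metric completion without using Cauchy sequences.

2. Every $\mathcal V\text{-}\mathsf{Prof}$ satisfies (I), by factoring $X\to[A^{\mathrm{op}},\mathcal V]$ as an identity-on-objects functor followed by a fully faithful one. It satisfies (J) by disjoint unions, and the unit $\mathcal V$-category is generating. Theorem 5.4 becomes the classical criterion that small-projective presheaves form a small set up to isomorphism. This holds when $\mathcal V$ is locally presentable [9]. It fails for $\mathbf{Sup}$, so (S) cannot be omitted from Theorem 5.2.

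3. In $\mathsf{Ring}$, a map $P$ into $A$ factors through the injective map given by the $\mathrm{End}_A(P)$-$A$-bimodule $P$. There is only a small set of these up to isomorphism, so (I) and (S) hold. Since singletons do not exist, (J) cannot be omitted.

4. Let $F$ be complexification of real vector spaces. It has a right adjoint, whose counit at $FA$ is a generic map into $A$ in $\mathsf{Rel}_F$. So (J) and (S) hold. Multiplication by $i$ on $FY$ is tracked only if $Y=0$, so singletons do not exist and (I) cannot be omitted. This also shows that the right adjoint in condition 3 of Theorem 4.6 cannot in general be weakened to a right adjoint between the bases.

## References

[1] N. Arkor and D. McDermott. Presheaves and cocompletions in formal category theory. arXiv:2604.22370, 2026.

[2] F. Dagnino and F. Pasquali. Quotients and extensionality in relational doctrines. In *FSCD 2023*, LIPIcs 260, 25:1–25:23, 2023.

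[3] F. Dagnino and F. Pasquali. Cauchy-completions and the rule of unique choice in relational doctrines. *Theory Appl. Categ.* 43(9):243–280, 2025. Cited here from the preprint arXiv:2402.19266.

[4] A. Deleanu. Existence of the Adams completion for objects of cocomplete categories. *J. Pure Appl. Algebra* 6:31–39, 1975.

[5] A. Doña Mateo. Cauchy density. arXiv:2507.07869, 2025.

[6] R. Garner and M. Shulman. Enriched categories as a free cocompletion. *Adv. Math.* 289:1–94, 2016.

[7] H. Heymans and I. Stubbe. Symmetry and Cauchy completion of quantaloid-enriched categories. *Theory Appl. Categ.* 25:276–294, 2011.

[8] K. Hoshino and H. Nasu. Double categories of relations relative to factorisation systems. arXiv:2310.19428, 2023.

[9] S. R. Johnson. Small Cauchy completions. *J. Pure Appl. Algebra* 62:35–45, 1989.

[10] P. T. Johnstone. *Sketches of an Elephant: A Topos Theory Compendium*. Oxford University Press, 2002.

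[11] G. M. Kelly. Doctrinal adjunction. In *Category Seminar*, Lecture Notes in Math. 420, 257–280, 1974.

[12] G. M. Kelly. *Basic Concepts of Enriched Category Theory*. Cambridge University Press, 1982.

[13] G. M. Kelly and V. Schmitt. Notes on enriched categories with colimits of some class. *Theory Appl. Categ.* 14:399–423, 2005.

[14] S. R. Koudenburg. Formal category theory in augmented virtual double categories. arXiv:2205.04890, 2022.

[15] F. W. Lawvere. Metric spaces, generalized logic, and closed categories. *Rend. Sem. Mat. Fis. Milano* 43:135–166, 1973.

[16] R. Paré. Morphisms of rings. In *Joachim Lambek: The Interplay of Mathematics, Logic, and Linguistics*. Springer, 2021.

[17] M. Shulman. Framed bicategories and monoidal fibrations. *Theory Appl. Categ.* 20(18):650–738, 2008.

[18] D. Verity. Enriched categories, internal categories and change of base. *Repr. Theory Appl. Categ.* 20, 2011.

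[19] R. J. Wood. Abstract pro arrows I. *Cahiers Topologie Géom. Différentielle* 23(3):279–290, 1982.
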